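\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algorithm}[theorem]{Algorithm}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ii}{\mathrm{i}}

\begin{document}
\begin{center}
{\bf\large Nearly Optimal Oracle Algorithms for the Support of Hyperbolic Polynomials}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A homogeneous polynomial $p$ of degree $n$ in $n$ variables, with nonnegative coefficients, is accessible only through its values. We consider two questions of Gurvits.
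\begin{itemize}
\item {\bf Problem 1.} {\it Does the monomial $x_1\cdots x_n$ occur in $p$?}
\item {\bf Problem 2.} {\it Does $e=(1,\dots,1)$ lie in the Newton polytope of $p$?}
\end{itemize}
For hyperbolic polynomials Gurvits proved that the answers coincide, and found them with $O(n^4(\log n+\log\log p(e)))$ evaluations when the coefficients are integers. For arbitrary coefficients, submodular minimization gives $O(n^3\log n)$ evaluations. We determine the deterministic complexity for arbitrary coefficients up to logarithmic factors: $O(n^2\log^2 n)$ evaluations suffice, and $\lfloor (n-1)/4\rfloor^2$ are necessary. The algorithm runs in polynomial time and applies to all Lorentzian polynomials. For integer coefficients, $O(n\log n)$ evaluations suffice.
\end{abstract}

\section{Introduction and motivating examples}

{\bf The layout of the paper.}
{\it Section 1.1 reviews the known algorithms, and Section 1.2 collects the facts about hyperbolic polynomials that we use. Section 2 states the results. Section 3 describes the algorithm, and Section 4 the polynomials behind the lower bound. Section 5 lists what remains open. The proofs are in Appendices {\bf A, B, C, D}.}

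\medskip
Throughout, $n\ge2$, and $I_{n,n}$ is the set of nonnegative integer vectors of length $n$ with sum $n$. We write $e_i$ for the unit vectors, $1_S$ for the indicator vector of $S\subseteq[n]=\{1,\dots,n\}$, and $\alpha(S)=\sum_{i\in S}\alpha_i$.

\begin{definition}
Let $p=\sum_{\alpha\in I_{n,n}}p_\alpha x^\alpha$ be nonzero, with all $p_\alpha\ge0$. Put $\supp(p)=\{\alpha:p_\alpha>0\}$; its convex hull is the Newton polytope. The {\it rank} of a set $S$ and the {\it range} of $p$ are
$$
r(S)=\max_{\alpha\in\supp(p)}\alpha(S),\qquad
L(p)=\max_{\alpha\in\supp(p)}\log_2\frac{p(e)}{p_\alpha}.
$$
An {\it oracle call} returns the exact value of $p$ at a point chosen by the algorithm.
\end{definition}

\begin{example}
For $p=\det(\sum x_iA_i)$ with positive semidefinite $A_i$, Problem 1 asks whether a mixed discriminant is positive. For $p=\mathrm{Vol}(\sum x_iK_i)$ with convex compact $K_i$, it asks the same about a mixed volume. The role of the range is already visible for
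$$
p=x_1\prod_{j=2}^n(x_1+\dots+x_{j-1}+\varepsilon_jx_j),\qquad \varepsilon_j\ge0 .
$$
The answer is positive exactly when no $\varepsilon_j$ vanishes. Finitely many approximate values cannot distinguish $\varepsilon_j=0$ from a sufficiently small positive $\varepsilon_j$. So an algorithm must either be told how small the coefficients can be, or find this out through exact cancellations among the values. Our question is how many values these cancellations require.
\end{example}

\subsection{Known algorithms}

Theorem 3.2 of \cite{G04} solves both problems with $O(n^4(\log n+\log\log p(e)))$ calls, by the ellipsoid method. It assumes integer coefficients, which gives $L(p)\le\log_2p(e)$.

Gurvits later removed the dependence on the coefficients \cite[Corollary 4.3]{G06}. The function $r$ is submodular, and one of its values can be found by interpolation from $n+1$ calls. So it suffices to minimize $r(S)-|S|$. Cutting-plane methods do this with $O(n^2\log n)$ values of $r$ \cite{Vai,LSW}, for a total of $O(n^3\log n)$ calls. This is the best bound independent of the coefficients that we know in the literature. The exponential lower bound in \cite[Appendix D]{G04} concerns linear formulas for the coefficient of $x_1\cdots x_n$, not the decision problem. We know of no earlier superlinear lower bound for the decision problem on hyperbolic polynomials.

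\subsection{Hyperbolic and Lorentzian polynomials}

A real form $q$ with $q(v)>0$ is {\it hyperbolic in the direction $v$} if $s\mapsto q(x+sv)$ has only real roots for every real $x$. Its hyperbolicity cone is the connected component of $v$ in $\{q\ne0\}$. By G{\aa}rding's theorem \cite{Gar}, $q$ is hyperbolic in every direction of this cone, with the same cone.

Following \cite{G04}, a form of degree $n$ in $n$ variables is {\it $P$-hyperbolic} if it is hyperbolic in the direction $e$ and its cone contains the open positive orthant. Its coefficients are then nonnegative. A form with nonnegative coefficients is {\it $S$-hyperbolic} if it has the support of a $P$-hyperbolic form.

A form with nonnegative coefficients is {\it Lorentzian} if it and all its iterated partial derivatives are zero or log-concave on the positive orthant. This class contains the $P$-hyperbolic polynomials and the volume polynomials \cite{BH}.

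\begin{fact}[\cite{G04,BH}]\label{rado}
If $p$ is $S$-hyperbolic or Lorentzian, then $r$ is submodular and
$$\supp(p)=\{\alpha\in I_{n,n}:\alpha(S)\le r(S)\text{ for all }S\}.$$
Hence each of Problems 1 and 2 has a positive answer if and only if the Rado conditions hold:
\begin{equation}\label{radocond}
r(S)\ge|S|\quad\text{for all }S\subseteq[n].
\end{equation}
\end{fact}

The next fact is the approximate exchange theorem of Anari, Liu, Oveis Gharan, Vinzant and Vuong \cite{ALOVV}. They state it for multiaffine polynomials; Appendix {\bf A} gives the reduction.

\begin{fact}\label{exch}
There is an absolute integer constant $C\ge2$ such that the following holds with $b=2^{Cn}$. If $p$ is Lorentzian, $\alpha,\beta\in\supp(p)$ and $\beta_i>\alpha_i$, then some $j$ with $\beta_j<\alpha_j$ satisfies
$$
p_\alpha\,p_\beta\le b\;p_{\alpha+e_i-e_j}\;p_{\beta-e_i+e_j}.
$$
\end{fact}

\section{The number of calls needed to check the Rado conditions}

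The first two theorems are the main results. Together they show that the deterministic oracle complexity of Problems 1 and 2 is $n^2$, up to a factor $O(\log^2n)$, both for $P$-hyperbolic and for Lorentzian polynomials.

\begin{theorem}\label{upper}
A deterministic algorithm solves Problems 1 and 2 for every nonzero Lorentzian polynomial $p$ of degree $n$ in $n$ variables with
$$O(n^2\log^2n)$$
oracle calls, whatever the coefficients are. When the answer is negative, it returns a set $S$ with $r(S)<|S|$.

The algorithm is given no bound on $L(p)$. Its calls are at positive integer points of bit length $\mathrm{poly}(n)(1+L(p))$. For rational coefficients, its running time is polynomial in $n$, $L(p)$ and the lengths of the oracle's answers.
\end{theorem}

\begin{theorem}\label{lower}
Let $n\ge9$. Every deterministic algorithm that solves Problem 1 or Problem 2 for all $P$-hyperbolic polynomials of degree $n$ in $n$ variables makes at least
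$$\lfloor (n-1)/4\rfloor^2$$
calls on some input. The calls may be adaptive and at arbitrary real points, and the computation between them is unrestricted. If the algorithm uses only rational points, the bound holds already for inputs with rational coefficients.
\end{theorem}

The setting of \cite[Theorem 3.2]{G04} is easier, because one call reveals a bound on the range. We include the following result for comparison. It combines known tools \cite{HS,BT,Vai}.

\begin{theorem}\label{integer}
Suppose that $p$ is $S$-hyperbolic or Lorentzian and that an integer $\kappa\ge2^{L(p)}$ is given. For integer coefficients one can take $\kappa=p(e)$. Then a deterministic polynomial-time oracle algorithm solves Problems 1 and 2 with $O(n\log n)$ calls, at integer points whose coordinates have $O(n^3+n\log\kappa)$ bits.
\end{theorem}

\begin{remark}
Let $q$ be hyperbolic of degree $n$ in any number of variables, and let $v_1,\dots,v_n$ lie in its closed cone. Then $q(\sum x_iv_i)$ is zero or $P$-hyperbolic, and one call at $e$ tells which. So Theorem \ref{upper} decides the positivity of any mixed form in the hyperbolic Rado theorem \cite[Theorem 2.2]{G04} with $O(n^2\log^2n)$ values of $q$.
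\end{remark}

\section{The algorithm}

Interpolation costs $n+1$ calls, so we can afford only about $n$ exact ranks, up to logarithms. We use them to learn how small the relevant coefficients are. Everything else is done with the monomials that are already large enough to be seen, and such a monomial can be found with $O(\log n)$ calls.

\begin{definition}
Let $b$ be as in Fact \ref{exch}. For $\alpha\in\supp(p)$ and $y\in\mathbb R^n$, put
$$
c(\alpha)=\log_b\frac{p(e)}{p_\alpha},\qquad
G(y)=\max_{\beta\in\supp(p)}\big(\ip{\beta}{y}-c(\beta)\big),\qquad
\rho_y(\alpha)=G(y)-\ip{\alpha}{y}+c(\alpha).
$$
Thus $0\le c(\alpha)\le L(p)$ and $\rho_y(\alpha)\ge0$. We say that $\alpha$ {\it leads at $y$} if $\rho_y(\alpha)=0$. It {\it leads by $\mu>0$} if $\rho_y(\beta)\ge\mu$ for every other $\beta\in\supp(p)$. For $t\ge1$, the {\it visible rank} is
$$
r_t(S)=\max\{\alpha(S):\alpha\in\supp(p),\ c(\alpha)\le t\}.
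$$
\end{definition}

There are at most $4^n\le b$ monomials. Hence some $\alpha$ has $c(\alpha)\le1$, so $r_t$ is well defined. For the same reason, one call at $b^y=(b^{y_1},\dots,b^{y_n})$ gives an integer
\begin{equation}\label{approx}
\widetilde G(y)=\left\lfloor\log_b\frac{p(b^y)}{p(e)}\right\rfloor
\qquad\text{with}\qquad|\widetilde G(y)-G(y)|\le1 .
\end{equation}

In the next three lemmas $p$ is Lorentzian. Put $P(\mu)=2n^3(\mu+6)^2$.

\begin{lemma}\label{isolate}
Given a nonnegative integer vector $y$ and an integer $\mu\ge n+1$, one can find with $O(\log\mu)$ calls
\begin{itemize}
\item an integer vector $y^*$ with $0\le y_i^*-y_i\le P(\mu)$ for all $i$,
\item an exponent $\alpha\in\supp(p)$ that leads by $\mu$ at $y^*$, and
\item an integer $\tilde c$ with $c(\alpha)\le\tilde c\le c(\alpha)+2$.
\end{itemize}
\end{lemma}

Hauenstein and Sottile \cite{HS} read vertices of a Newton polytope from values when bounds on the coefficients are known. Lemma \ref{isolate} needs no such bounds, but its exponent need not be a vertex. The next two lemmas are approximate versions of familiar properties of $M$-concave functions \cite{Mur}.

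\begin{lemma}\label{dominate}
If $\alpha$ leads at $y$, and $y_i-y_j\ge2(t+n+1)$ for all $i\in S$ and $j\notin S$, then $\alpha(S)\ge r_t(S)$.
\end{lemma}

\begin{lemma}\label{monotone}
Let $\alpha$ lead by $H+2$ at $y$. Let $\beta$ lead at $y+T1_S+\zeta$, where $T\ge0$ and $\zeta\in[0,H]^n$. Then $\beta_i\le\alpha_i$ for all $i\notin S$.
\end{lemma}

The last ingredient is a standard use of cutting planes. Put $\epsilon=1/(4n^2)$.

\begin{lemma}\label{cut}
Let $k\ge0$. Suppose that for any $w\in[0,1]^n$ we can request an $\alpha\in I_{n,n}$ with $\ip{\alpha-e}{w}\ge-k$. Then $O(n\log n)$ requests and deterministic polynomial time suffice to find a convex combination $z=\sum\lambda_\alpha\alpha$ of at most $n$ of the answers such that
\begin{equation}\label{cert}
\sum_{i}\max(1-z_i,0)\le k+\epsilon .
\end{equation}
\end{lemma}

\begin{algorithm}\label{alg}
Put $\mu_0=n+1$ and $\mu_1=P(\mu_0)+2$. Evaluate $p(e)$ and set $t=1$. The integer $t$ is changed only by the following two operations.

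{\sc Isolate}$(y,\mu)$ runs Lemma \ref{isolate} and replaces $t$ by $\max(t,\tilde c)$.

{\sc Rank}$(S)$ interpolates $\sum_\alpha p_\alpha s^{\alpha(S)}$ from calls at $s=1,\dots,n+1$. The degree is $r(S)$. If $a$ is the leading coefficient, it replaces $t$ by $\max(t,\lceil\log_b(p(e)/a)\rceil+1)$.

For $k=n,n-1,\dots,1$, perform the following {\it phase}.
\begin{enumerate}
\item Run Lemma \ref{cut}. To answer a request $w$, sort it as $w_{i_1}\ge\dots\ge w_{i_n}$, put
$$y_{i_j}=(n-j)\big(2(t+n+1)+P(\mu_1)\big),$$
and return the exponent $\alpha$ found by {\sc Isolate}$(y,\mu_1)$. Store the vector $y^*$ as $y^\alpha$.

In the resulting combination $z$, call $\alpha$ {\it heavy} if $\lambda_\alpha>\epsilon$. Set $S=\{i:z_i<1-\epsilon\}$.

\item While some heavy $\alpha$ satisfies $\alpha(S)\le|S|-k$, choose one and do the following.
\begin{enumerate}
\item In iterations $1,k+1,2k+1,\dots$ of this loop, run {\sc Rank}$(S)$. If $r(S)<|S|$, output NO and $S$, and stop.
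\item Put $T=\|y^\alpha\|_\infty+P(\mu_0)+2(t+n+1)$. Let $\beta$ be the exponent found by {\sc Isolate}$(y^\alpha+T1_S,\mu_0)$.
\item Add to $S$ one index $j\notin S$ with $\beta_j<\alpha_j$.
\end{enumerate}
\end{enumerate}
If all phases finish, output YES.
\end{algorithm}

Phase $k$ reduces the largest visible deficiency $|S|-r_t(S)$ from at most $k$ to at most $k-1$. One exact rank serves $k$ iterations, so only $O(\sum_k n/k)=O(n\log n)$ exact ranks are computed. Searching from a convex combination of bases is an idea of Cunningham \cite{Cun}, and the harmonic sum is familiar from shortest augmenting paths \cite{HK}.

\section{Polynomials that hide their support}

We place the triangular product of Example 1.2 inside a hyperbolic polynomial that tolerates every small perturbation of degree about $n/2$. The perturbation absorbs the information in all calls except those that satisfy a linear relation in that degree. Such relations need many points.

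Let $m=\lfloor(n-1)/4\rfloor\ge2$. In this section and in Appendix {\bf C}, the variables are $x_0,\dots,x_{n-1}$. For $x_0\neq0$ put
$$
\xi=(\xi_1,\dots,\xi_{m+1})=\frac1{x_0}\,(x_1,\dots,x_m,\ x_{m+1}+\dots+x_{n-1}).
$$
Define $n-1$ affine functions of $\xi$:
\begin{align*}
A_1&=2n+\xi_1,\\
A_j&=a_{j0}+\sum_{l=1}^{j-1}a_{jl}\xi_l+\varepsilon_j\xi_j &&(2\le j\le m),\\
A_j&=2n+\sum_{l=1}^{m+1}j^{\,l-1}\xi_l &&(m<j\le n-1).
\end{align*}
The parameters satisfy $a_{j0}>n$, $a_{jl}>0$ and $\varepsilon_j\ge0$. With $\ii=\sqrt{-1}$, let
$$
Q=\prod_{j=1}^{n-1}(A_j+\ii),\qquad R=\frac12\Big(\prod_{j=1}^{n-1}(A_j+\ii)+\prod_{j=1}^{n-1}(A_j-\ii)\Big).
$$
For a polynomial $f$, let $\|f\|_1$ be the sum of the absolute values of its coefficients.

\begin{lemma}\label{family}
There is an $\eta>0$, depending only on $n$, with the following property. For all parameters as above and every real polynomial $f(\xi)$ of degree at most $2m$ with $\|f\|_1<\eta/2$, the form
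\begin{equation}\label{hard}
p(x)=x_0^{\,n}\,(R+f)(\xi)
\end{equation}
is $P$-hyperbolic. Moreover, $e\in\supp(p)$ if and only if $\varepsilon_2\cdots\varepsilon_m>0$.
\end{lemma}

The proof is a Hermite--Biehler argument. That hyperbolicity can survive arbitrary small perturbations goes back to Nuij \cite{Nuij}. Here it must survive while the coefficient of interest is exactly zero.

\begin{definition}
Let $X\subset\mathbb R^{m+1}$ be finite. A point of $X$ is {\it free} if some real polynomial of degree at most $2m$ is nonzero there and vanishes on the rest of $X$. Let $X_0$ be the set of points that are not free. For $Y\subseteq X$, let $\rk(Y)$ be the rank of the vectors $(1,\xi)$, $\xi\in Y$.
\end{definition}

\begin{lemma}\label{free}
$|X|\ge m\cdot\rk(X_0)$.
\end{lemma}

This is a bound of Cayley--Bacharach type, related to the splitting theorem of Lovitz and Petrov \cite{LP}. We give a short proof by matroid partition, a tool used for interpolation problems in \cite{NT}. Appendix {\bf C} shows that an algorithm cannot stop before $\rk(X_0)\ge m$, where $X$ is its set of calls.

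\section{Conclusion}

The following questions remain open.
\begin{enumerate}
\item Is the complexity exactly $\Theta(n^2)$? Our bounds differ by a factor $O(\log^2n)$.
\item Does randomization help? The proof of Theorem \ref{lower} covers deterministic algorithms only.
\item Does Theorem \ref{upper} hold for all $S$-hyperbolic polynomials? Our proof uses the exchange property of the coefficients, and not only that of the support.
\item The definition of strong polynomiality in \cite{G06} also requires the calls to have bit length $\mathrm{poly}(n)$. Our calls do not meet this requirement, since their length grows with $L(p)$. Under that requirement the lower bound holds even for integer coefficients (Remark \ref{finite}). Can it be matched?
\end{enumerate}

\appendix

\section{Proofs of Fact \ref{exch} and the lemmas of Section 3}

\begin{proof}[Proof of Fact \ref{exch}]
The theorem of \cite{ALOVV} is the following. Let $\nu$ be a nonnegative function on the $n$-element subsets of a finite set, with log-concave generating polynomial. Then for all such subsets $U,V$ and every $u\in U$, some $v\in V$ satisfies
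$$\nu(U)\nu(V)\le2^{O(n)}\nu(U-u+v)\,\nu(V+u-v).$$

The polarization of $p$ is Lorentzian \cite{BH}. It generates the function $\nu$ on $n$-element subsets of $[n]\times[n]$ that gives weight $p_\gamma/\prod_l\binom n{\gamma_l}$ to a set with $\gamma_l$ elements in row $l$. Take $U=\{(l,s):s\le\beta_l\}$, $V=\{(l,s):s\le\alpha_l\}$ and $u=(i,\beta_i)\notin V$. The left side is positive, so $v\in V\setminus U$. Thus $v$ lies in a row $j$ with $\beta_j<\alpha_j$. The exchange alters four binomial coefficients, each by a factor of at most $n$, and $n^4=2^{O(n)}$.
\end{proof}

We use Fact \ref{exch} in the following form. Let $y,y'\in\mathbb R^n$, $d=y'-y$ and $\alpha,\beta\in\supp(p)$. For each $i$ with $\beta_i>\alpha_i$ there is a $j$ with $\beta_j<\alpha_j$ such that both exchanged vectors lie in $\supp(p)$ and
\begin{equation}\label{E}
\rho_y(\alpha+e_i-e_j)+\rho_{y'}(\beta-e_i+e_j)\le\rho_y(\alpha)+\rho_{y'}(\beta)+1+d_i-d_j .
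\end{equation}
By the symmetry between $\alpha$ and $\beta$, one may instead prescribe $j$ and obtain $i$.

\begin{proof}[Proof of Lemma \ref{isolate}]
Put $u=(1,2,\dots,n)$, $h=\mu+6$ and $M=n^2h+4$. For $0\le l\le M$ let
$$D_l=\widetilde G(y+(l+1)hu)-\widetilde G(y+lhu).$$
Each $D_l$ costs two calls. Since $0\le\ip\beta u\le n^2$ on $I_{n,n}$, the bound (\ref{approx}) gives $-2\le D_l\le n^2h+2$. Hence $D_M-D_0\le M$.

Bisect, always keeping an interval $[l,l']$ with $D_{l'}-D_l\le l'-l$. After $O(\log M)=O(\log\mu)$ calls we have an $l\in[1,M]$ with $D_l-D_{l-1}\le1$. Put $y^*=y+lhu$. Then $0\le y_i^*-y_i\le Mhn\le P(\mu)$, and by (\ref{approx}),
\begin{equation}\label{second}
G(y^*+hu)+G(y^*-hu)-2G(y^*)\le5 .
\end{equation}

Let $\alpha$ lead at $y^*$. If $\gamma\in\supp(p)$ and $\ip\gamma u>\ip\alpha u$, then
$$
G(y^*+hu)\ge G(y^*)-\rho_{y^*}(\gamma)+h\ip\gamma u,\qquad G(y^*-hu)\ge G(y^*)-h\ip\alpha u .
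$$
So (\ref{second}) gives $\rho_{y^*}(\gamma)\ge h-5$. The case $\ip\gamma u<\ip\alpha u$ is symmetric.

Now let $\beta\ne\alpha$ be any point of the support. By (\ref{E}) with both vectors equal to $y^*$, some $\gamma=\alpha+e_i-e_j$ with $i\neq j$ has $\rho_{y^*}(\gamma)\le\rho_{y^*}(\beta)+1$. As $u_i\ne u_j$, we get $\rho_{y^*}(\beta)\ge h-6=\mu$. Thus $\alpha$ leads by $\mu$.

We read off $\alpha$ by substituting primes, as in \cite{BT}. Let $\pi_1<\dots<\pi_n\le2^n$ be the first $n$ primes and let $x=b^{y^*}$. Then
\begin{equation}\label{primes}
\frac{p(\pi_1x_1,\dots,\pi_nx_n)}{p(x)}=\sum_\beta\frac{p_\beta x^\beta}{p(x)}\,\pi^\beta
\end{equation}
is a weighted mean of integers in $[1,2^{n^2}]$. The exponents $\beta\ne\alpha$ have total weight at most $b^{1-\mu}\le4^{-n^2}$. So the nearest integer to (\ref{primes}) is $\pi^\alpha$, and trial division gives $\alpha$.

Finally $c(\alpha)=\ip\alpha{y^*}-G(y^*)$, so we can take $\tilde c=\ip\alpha{y^*}-\widetilde G(y^*)+1$.
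\end{proof}

\begin{proof}[Proof of Lemma \ref{dominate}]
We may assume that $\emptyset\ne S\ne[n]$. We first prove a special case.

\medskip
\noindent{\it Claim. Let $\alpha$ lead at $y$ and let $\gamma\in\supp(p)$. Suppose that $g=y-y'$ is constant on $S$ or constant on its complement, and that $g_i-g_j>\rho_{y'}(\gamma)+n$ for all $i\in S$, $j\notin S$. Then $\alpha(S)\ge\gamma(S)$.}
\medskip

Suppose that $\gamma(S)>\alpha(S)$. If $g$ is constant on $S$, prescribe an $i\in S$ with $\gamma_i>\alpha_i$. Otherwise prescribe a $j\notin S$ with $\gamma_j<\alpha_j$. In both cases (\ref{E}) supplies the other index, and $\gamma'=\gamma-e_i+e_j$ satisfies
$$\rho_{y'}(\gamma')\le\rho_{y'}(\gamma)+1-(g_i-g_j).$$
If $i$ and $j$ lie on the same side of $S$, then $g_i=g_j$, $\gamma'(S)=\gamma(S)$ and $\|\gamma'-\alpha\|_1=\|\gamma-\alpha\|_1-2$. In that case repeat the step with $\gamma'$.

The distance starts at no more than $2n$, and such steps cannot reach $\alpha$. So one of the first $n$ steps has $i\in S$ and $j\notin S$. It produces a point with $\rho_{y'}\le\rho_{y'}(\gamma)+n-(g_i-g_j)<0$, which is impossible. This proves the claim.

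Now put $\sigma=t+n+1$. Let $y'$ agree with $y$ outside $S$ and equal $\sigma+\max_{j\notin S}y_j$ on $S$. Let $\beta$ lead at $y'$. The vector $y-y'$ is zero outside $S$ and at least $\sigma$ on $S$. So the claim gives $\alpha(S)\ge\beta(S)$.

If $c(\gamma)\le t$, then $\rho_0(\gamma)\le t$, because $G(0)\le0$. The claim for the pair of vectors $y',0$ then gives $\beta(S)\ge\gamma(S)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{monotone}]
Suppose that $\beta_i>\alpha_i$ for some $i\notin S$. Apply (\ref{E}) with $d=T1_S+\zeta$. Since $d_i\le H$ and $d_j\ge0$, we get $\rho_y(\alpha+e_i-e_j)\le H+1$. This contradicts the assumption that $\alpha$ leads by $H+2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{cut}]
We use Vaidya's deterministic polynomial-time cutting-plane method \cite{Vai}, in the following form. Given $\delta>0$, it produces $O(n\log(n/\delta))$ points $w^l\in[0,1]^n$, and receives a nonzero vector $a^l$ after each. At the end, the set
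$$K=\{w\in[0,1]^n:\ip{a^l}{w-w^l}\le0\text{ for all }l\}$$
contains no ball of radius $\delta$. (Trial points outside the cube are cut off by its facets.)

Take $\delta=\epsilon/(4n)$ and $a^l=\alpha^l-e$, where $\alpha^l$ answers the request $w^l$. If some $\alpha^l=e$, take $z=e$ and stop. Otherwise, $K$ contains every $w\in[0,1]^n$ with $\max_l\ip{a^l}w\le-k$.

Suppose that some $w^*\in[0,1]^n$ has $\max_l\ip{a^l}{w^*}<-k-\epsilon$. Since $\|a^l\|_1\le2n$, the set $K$ then contains the cube $(1-2\delta)w^*+2\delta[0,1]^n$. This cube contains a ball of radius $\delta$, a contradiction.

By the minimax theorem, some convex combination $z$ of the $\alpha^l$ therefore has $\min_{w\in[0,1]^n}\ip{z-e}w\ge-k-\epsilon$. This is (\ref{cert}). Linear programming finds $z$, and Carath\'eodory's theorem in the hyperplane $\sum z_i=n$ reduces it to $n$ terms.
\end{proof}

\section{Proof of Theorem \ref{upper}}

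We first record what the two operations do to $t$, which never decreases. After {\sc Isolate}, the exponent found has $c(\alpha)\le t$. After {\sc Rank}$(S)$ we have $r_t(S)=r(S)$. Indeed, $a$ is a sum of at most $b$ coefficients $p_\gamma$ with $\gamma(S)=r(S)$, and the largest of them has $c(\gamma)\le\log_b(p(e)/a)+1$. Both operations keep $t\le L(p)+2$.

Consider the statement
$$
(\mathrm I_k)\qquad r_t(S)\ge|S|-k\quad\text{for all }S\subseteq[n].
$$
Clearly $(\mathrm I_n)$ holds at the start. We show that if $(\mathrm I_k)$ holds when phase $k$ begins, then the phase is well defined, and it either outputs NO or ends with $(\mathrm I_{k-1})$. This proves correctness by Fact \ref{rado}: the output NO comes with a violated Rado condition, and $(\mathrm I_0)$ implies (\ref{radocond}).

\medskip
\noindent{\bf Step 1 is well defined.}
Put $S_j=\{i_1,\dots,i_j\}$. The coordinates of $y^\alpha$ on $S_j$ exceed those outside $S_j$ by at least $2(t+n+1)$, where $t$ is the value before the request. Lemma \ref{dominate} and $(\mathrm I_k)$ give $\alpha(S_j)\ge j-k$. Since $\alpha([n])=n$,
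\begin{equation}\label{abel}
\ip{\alpha-e}w=\sum_{j=1}^{n-1}(w_{i_j}-w_{i_{j+1}})\big(\alpha(S_j)-j\big)\ge-k .
\end{equation}
So the answers meet the requirement of Lemma \ref{cut}.

\medskip
\noindent{\bf Step 2 is well defined.}
Consider the start of (b), and let $S'$ be the set passed to the latest {\sc Rank}. Then $S'\subseteq S$ and $|S|\le|S'|+k-1$. Therefore
$$r_t(S)\ge r_t(S')=r(S')\ge|S'|\ge|S|-k+1>\alpha(S).$$
The exponent $\beta$ leads at $y^\alpha+T1_S+\zeta$ for some $\zeta\in[0,P(\mu_0)]^n$. By the choice of $T$, Lemma \ref{dominate} applies, and $\beta(S)>\alpha(S)$. Both vectors have sum $n$, so the index $j$ in (c) exists. In particular, the loop has at most $n$ iterations.

Also, $\alpha$ leads by $\mu_1=P(\mu_0)+2$ at $y^\alpha$. Lemma \ref{monotone} gives
\begin{equation}\label{outside}
\beta_i\le\alpha_i\quad\text{for all }i\notin S .
\end{equation}

\medskip
\noindent{\bf A completed phase establishes $(\mathrm I_{k-1})$.}
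Let $t^*$ be the value of $t$ at the end of the phase. Suppose that some set $X$ has $r_{t^*}(X)\le|X|-k$. Every exponent $\gamma$ found during the phase has $c(\gamma)\le t^*$, so
\begin{equation}\label{bad}
\gamma(X)\le|X|-k .
\end{equation}
Hence $z(X)\le|X|-k$, while (\ref{cert}) gives $z(X)\ge|X|-k-\epsilon$. We draw two conclusions.

First, $\sum_\alpha\lambda_\alpha(|X|-k-\alpha(X))\le\epsilon$, and each bracket is a nonnegative integer. So
\begin{equation}\label{tight}
\alpha(X)=|X|-k\quad\text{for every heavy }\alpha .
\end{equation}
Second, the indices in $X$ contribute at least $k$ to the left side of (\ref{cert}). So $z_i\ge1-\epsilon$ for all $i\notin X$, and the initial set $S$ is contained in $X$.

The inclusion $S\subseteq X$ survives each iteration. By (\ref{bad}) and (\ref{tight}) we have $\beta(X)\le\alpha(X)$, so the sum of $\beta$ outside $X$ is at least that of $\alpha$. By (\ref{outside}), $\beta$ and $\alpha$ then agree outside $X$. Hence the index added in (c) lies in $X$.

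Now take the final set $S$. It contains the initial one, so $z_i\ge1-\epsilon$ on $X\setminus S$. Thus
$$z(S)\le|X|-k-(1-\epsilon)|X\setminus S|\le|S|-k+n\epsilon .$$
On the other hand, the loop has ended, so every heavy $\alpha$ has $\alpha(S)\ge|S|-k+1$. The other exponents have total weight at most $n\epsilon$, and $|S|-k+1\le n$. Thus
$$z(S)\ge|S|-k+1-n^2\epsilon .$$
Together these give $1\le(n^2+n)\epsilon\le\frac12$, a contradiction. So no such $X$ exists, and $(\mathrm I_{k-1})$ holds.

\medskip
\noindent{\bf Complexity.}
The numbers $\mu_0,\mu_1$ are polynomial in $n$, so {\sc Isolate} costs $O(\log n)$ calls. Phase $k$ runs it $O(n\log n)$ times in Step 1 and at most $n$ times in Step 2. It runs {\sc Rank} at most $\lceil n/k\rceil$ times. The total number of calls is
$$
1+\sum_{k=1}^n\Big(O(n\log^2n)+(n+1)\lceil n/k\rceil\Big)=O(n^2\log^2n).
$$
Since $t\le L(p)+2$, every vector $y$ used has nonnegative integer entries of size at most $\mathrm{poly}(n)(1+L(p))$. This gives the bound on the length of the calls. The remaining work is polynomially many operations on these points and on the answers, together with the computations of Lemma \ref{cut}. \qed

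\section{Proof of Theorem \ref{lower}}

\begin{proof}[Proof of Lemma \ref{family}]
Let $\ell_j$ be the linear part of $A_j$. Any $m+1$ of the forms $\ell_j$ with $j>m$ are linearly independent, by the Vandermonde determinant. So at each nonzero $\xi\in\mathbb C^{m+1}$, at least $n-1-2m\ge2m$ of them are nonzero. By compactness, at least $2m$ of them have modulus at least $\delta\|\xi\|_\infty$, where $\delta>0$ depends only on $n$.

If $\operatorname{Im}\xi\ge0$ coordinatewise, then $|A_j(\xi)+\ii|\ge1$ for every $j$, because the coefficients of $A_j$ are nonnegative. The functions $A_j$ with $j>m$ do not involve the parameters. Hence there is an $\eta>0$, depending only on $n$, such that $|Q(\xi)|\ge\eta(1+\|\xi\|_\infty)^{2m}$ whenever $\operatorname{Im}\xi\ge0$. Consequently
\begin{equation}\label{small}
|f(\xi)|<\tfrac12|Q(\xi)|\quad\text{whenever }\operatorname{Im}\xi\ge0 .
\end{equation}

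Write $p=x_0q$, where $q=x_0^{n-1}(R+f)(\xi)$ is a form of degree $n-1$. As $\deg f<n-1$,
\begin{equation}\label{top}
q(0,x_1,\dots,x_{n-1})=\prod_{j=1}^{n-1}\ell_j(x_1,\dots,x_m,\ x_{m+1}+\dots+x_{n-1}).
\end{equation}
Put $v=(0,1,\dots,1)$ and $v'=(1,\dots,1,n-1-m)\in\mathbb R^{m+1}$. Then $q(v)=\prod_j\ell_j(v')>0$.

We show that $q$ is hyperbolic in the direction $v$. For real $\xi$, the polynomial $E(s)=(Q+f)(\xi+sv')$ has degree $n-1$. By (\ref{small}), all its roots lie in the open lower half-plane. Let $\overline E$ have the conjugate coefficients. Comparing linear factors gives $|E(s)|>|\overline E(s)|$ for $\operatorname{Im}s>0$. So the real polynomial
$$\tfrac12\big(E(s)+\overline E(s)\big)=(R+f)(\xi+sv')$$
has only real roots. Thus $s\mapsto q(x+sv)$ has only real roots when $x_0\ne0$. When $x_0=0$, this follows from (\ref{top}).

Next, $q$ is positive on the open positive orthant. There $A_j>n$, so each factor of $Q$ has argument in $(0,1/n)$. Hence $R\ge|Q|\cos1>|Q|/2>|f|$.

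The union of the open orthant with $\{v\}$ is connected, so it lies in the hyperbolicity cone of $q$. By G{\aa}rding's theorem, $q$ is hyperbolic in the direction $e$, with a cone containing the open orthant. The same is true of $x_0$, and hence of $p=x_0q$.

Finally, the coefficient of $x_0\cdots x_{n-1}$ in $p$ is the coefficient of $x_1\cdots x_{n-1}$ in (\ref{top}). This is the permanent of a block triangular matrix. The first diagonal block is triangular with diagonal $1,\varepsilon_2,\dots,\varepsilon_m$, and the second has positive entries. So the coefficient is a positive multiple of $\varepsilon_2\cdots\varepsilon_m$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{free}]
Identify each point $\xi$ with the vector $(1,\xi)$. Choose $Y\subseteq X$ maximizing $|Y|-m\rk(Y)$. Comparison with the empty set gives $m\rk(Y)\le|X|$. So it suffices to show that every point of $X\setminus Y$ is free.

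Let $V$ be the span of $Y$. By maximality, every $Z\subseteq X\setminus Y$ satisfies
$$|Z|\le m\big(\rk(Y\cup Z)-\rk(Y)\big).$$
The Rado--Horn theorem \cite{Horn} says that a finite family of vectors splits into $m$ independent parts if every subfamily has size at most $m$ times its rank. Applied modulo $V$, it splits $X\setminus Y$ into $m$ parts, possibly empty, each independent modulo $V$.

Fix $\xi\in X\setminus Y$; it does not lie in $V$. From each part $I$ we can delete at most one point so that the remainder $I'$ has $\xi\notin V+\operatorname{span}I'$. Indeed, if $\xi\in V+\operatorname{span}I$, delete a point that occurs in the unique expansion of $\xi$ modulo $V$.

Choose an affine function that vanishes on $Y\cup I'$ but not at $\xi$. If a point other than $\xi$ was deleted, choose a second affine function that vanishes there but not at $\xi$. The product of all the chosen functions has degree at most $2m$, and $\xi$ is the only point of $X$ at which it is nonzero.
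\end{proof}

Call a choice of the parameters and of $f$, as in Lemma \ref{family}, an {\it instance}. For a finite set $X$, let $J(X)$ be the set of $j\in\{2,\dots,m\}$ such that $\xi_j$ does not agree on $X_0$ with any affine function of $\xi_1,\dots,\xi_{j-1}$. When $X$ grows, a point that is not free remains so. Hence $X_0$ and $J(X)$ can only grow.

\begin{lemma}\label{switch}
Let $j\in\{2,\dots,m\}\setminus J(X)$. Every instance can be changed into one with $\varepsilon_j>0$, without changing the other $\varepsilon_l$ or the values of $R+f$ on $X$.
\end{lemma}

\begin{proof}
There is an affine function $h=\xi_j-h_0-\sum_{l=1}^{j-1}h_l\xi_l$ that vanishes on $X_0$. Replace $A_j$ by $A_j+\delta h$. This adds $\delta$ to $\varepsilon_j$. It adds $\delta R_1$ to $R$, where $R_1$ is a real polynomial that is divisible by $h$ and does not depend on $\delta$.

The polynomial $R_1$ vanishes on $X_0$, and the other points of $X$ are free. So some real $f_1$ of degree at most $2m$ agrees with $R_1$ on $X$. Replace $f$ by $f-\delta f_1$. The values of $R+f$ on $X$ are unchanged. The strict inequalities on $a_{j0}$, $a_{jl}$ and $\|f\|_1$ persist for small $\delta>0$.
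\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Suppose that an algorithm always makes fewer than $m^2$ calls. We answer its calls as an adversary. A call with $x_0=0$ is answered by $0$, which is correct for every instance. Let $X$ be the set of points $\xi$ that come from the other calls so far.

We maintain an instance that agrees with all answers given and satisfies
$$\varepsilon_j>0\iff j\in J(X).$$
Start with $f=0$, all $\varepsilon_j=0$ and rational $a_{jl}$. Suppose a new call enlarges $X$ to $X'$. For each $j\in J(X')\setminus J(X)$, apply Lemma \ref{switch} with the old set $X$. Then answer the call by (\ref{hard}), using the updated instance.

When the algorithm stops, $|X|<m^2$, so $\rk(X_0)<m$ by Lemma \ref{free}. If $J(X)$ were all of $\{2,\dots,m\}$, then $X_0$ would be nonempty and the functions $1,\xi_2,\dots,\xi_m$ would be linearly independent on it. That would give $\rk(X_0)\ge m$. Hence some $\varepsilon_j$ is zero, and the current instance has $e\notin\supp(p)$.

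Applying Lemma \ref{switch} to all the remaining indices gives a second instance, with the same answers and with $e\in\supp(p)$. Both polynomials are $P$-hyperbolic by Lemma \ref{family}. The algorithm is wrong on one of them, for Problem 1 and, by Fact \ref{rado}, for Problem 2.

If all calls are rational, then $h$, $f_1$ and $\delta$ can be chosen rational, and so can both instances.
\end{proof}

\begin{remark}\label{finite}
Suppose that the calls must come from a finite set of rational points depending only on $n$. The adversary's choices depend only on the sequence of calls, and there are finitely many sequences of length less than $m^2$. So it uses only finitely many polynomials. Multiplying them all by one common denominator shows that the bound holds in this model for integer coefficients.
\end{remark}

\section{Proof of Theorem \ref{integer}}

Given an ordering $i_1,\dots,i_n$, put $S_j=\{i_1,\dots,i_j\}$. By Fact \ref{rado} and the greedy theorem for polymatroids \cite{Ed}, there is an $\alpha\in\supp(p)$ with $\alpha(S_j)=r(S_j)$ for all $j$. It is the unique maximizer of $\sum_{j<n}\beta(S_j)$ over $\beta\in\supp(p)$.

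Put $M=2^{n^2+2}\kappa$ and $x_{i_j}=M^{n-j}$. Then
$$\sum_{\beta\ne\alpha}p_\beta x^\beta\le\frac{p(e)\,x^\alpha}{M}\le2^{-n^2-2}\,p_\alpha x^\alpha .$$
So the ratio (\ref{primes}) is within $\frac14$ of $\pi^\alpha$, and two calls determine $\alpha$. The coordinates of these calls have $O(n^3+n\log\kappa)$ bits.

Run Lemma \ref{cut} with $k=0$. Answer each request $w$ by this $\alpha$, for an ordering that sorts $w$ decreasingly. If some $\alpha(S_j)<j$, then $S_j$ violates (\ref{radocond}), and we output NO. Otherwise the answer is valid, by (\ref{abel}) with $k=0$.

If the procedure finishes, then $z$ lies in the Newton polytope, and (\ref{cert}) gives $r(S)\ge z(S)\ge|S|-\epsilon$ for every $S$. Ranks are integers, so (\ref{radocond}) holds and we output YES. The number of calls is $O(n\log n)$. \qed

\end{document}
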